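\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\id}{id}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cV{\mathcal{V}}
\def\sF{\mathscr{F}}
\def\Lang{\mathsf{Lang}}
\def\Path{\mathsf{Path}}
\def\cl{\mathsf{cl}}
\def\vin{\mathsf{in}}
\def\vout{\mathsf{out}}
\newcommand*\up[1]{{#1}^{\uparrow}}
\newcommand*\dn[1]{{#1}^{\downarrow}}
\newcommand*\gen[1]{\langle{#1}\rangle}
\newcommand*\lend{{\vdash}}
\newcommand*\rend{{\dashv}}

\begin{document}
\title{Kleene theorems for presheaf automata}
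\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the directed categories with finite representable presheaves whose automata satisfy a Kleene theorem over every alphabet. The only obstruction is the existence of accepting runs in track objects that sweep twice through arbitrarily many regions. For finite directed categories this criterion is PSPACE-complete, whereas the validity of the Kleene theorem over one fixed alphabet is undecidable. We derive Kleene, Myhill--Nerode and B\"uchi--Elgot--Trakhtenbrot theorems for symmetric, mixed and other variants of higher-dimensional automata.
\end{abstract}

\noindent\textbf{MSC 2020:} Primary 68Q45, 18B20; Secondary 68Q85, 68Q17.\\
\noindent\textbf{Keywords:} Presheaf automaton, higher-dimensional automaton, track object, Kleene theorem, Myhill--Nerode theorem.

\section{Introduction}

The language theory of higher-dimensional automata (HDA) began with the description of their executions by interval pomsets with interfaces~\cite{FJSZ-Lang}. Its central result is the Kleene theorem of Fahrenberg, Johansen, Struth and Ziemia\'nski~\cite{FJSZ-Kleene}: finite HDA accept exactly the rational languages. A Myhill--Nerode theorem~\cite{FZ}, a logical characterisation~\cite{ABFF} and decision procedures~\cite{ABFZ} followed. The proof in~\cite{FJSZ-Kleene} glues automata using interfaces and cylinders, and its authors suggest that it may serve as a template for other models.

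Presheaf automata, due to Struth and Ziemia\'nski~\cite{SZ-Presheaf}, give a common setting for such models. Each directed category $\cC$ comes with a class of automata, and with track objects that play the role of words. In~\cite{SZ-Track} the same authors describe the track objects for a family of cubical categories, which yields languages for symmetric, mixed and further variants of HDA. A Kleene theorem cannot hold for all presheaf automata, as is already shown in~\cite{SZ-Presheaf}. This leaves the question of which directed categories have one.

We answer this question for the finitary directed categories, those whose track objects are themselves finite automata. Like the classical theorem, the answer concerns all alphabets at once, where an alphabet is a presheaf of finite sets of labels. Our main result (Theorem~\ref{t:main}) states that \emph{rational and regular languages over $\cC$ coincide for every alphabet if and only if $\cC$ is echo-free}. An echo of depth $k$ is an accepting run of a track object with two stretches, neither of which repeats a cell, that visit the same $k$ disjoint regions. Echo-freeness means that this depth is bounded on each finite part of $\cC$.

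For finite $\cC$ the criterion is decidable, and in fact PSPACE-complete (Theorem~\ref{t:pspace}). The quantification over alphabets is essential for this: whether the Kleene theorem holds for $\cC$ itself, without further labels, is undecidable (Theorem~\ref{t:undecidable}).

The difficulty in these results comes from subsumption. Languages of presheaf automata are down-closed, and the down-closure of a regular set of executions need not be regular. No such closure has to be formed in the Kleene theorems for partial HDA~\cite{BDFZ} and for automata on graph alphabets~\cite{BF}, or in Chamoun's homotopical proof of the classical theorem~\cite{Chamoun}. We control it by viewing a run in a track object as a computation of a two-way transducer. From this viewpoint, labels play the role of Boja\'nczyk's origin information~\cite{Bojanczyk}. Echo depth is a relative of the cross-width of Bose, Krishna, Muscholl and Puppis~\cite{BKMP}, which characterises a different property, one-way resynchronisability. Our splicing argument is in the tradition of Shepherdson's treatment of two-way automata~\cite{Shepherdson}.

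Section~\ref{s:prelim} fixes the terminology. In Section~\ref{s:layers} we describe track objects by layered graphs. In Section~\ref{s:regular} we prove Myhill--Nerode and B\"uchi--Elgot--Trakhtenbrot theorems for all finitary directed categories (Theorem~\ref{t:regular}), which reduce the Kleene theorem to a statement about words. Section~\ref{s:echoes} introduces echoes and shows that they obstruct the Kleene theorem. Section~\ref{s:echo-free} shows that nothing else does. The decision problems are treated in Section~\ref{s:decision}.

Section~\ref{s:cubical} contains the applications. A lifting property gives the Kleene theorem for every variant of HDA in~\cite{SZ-Track}. For ordinary HDA it gives a short proof of closure under gluing and iteration, which takes up most of~\cite{FJSZ-Kleene}. We also show that, in bounded dimension, degeneracies, connections, symmetries and diagonals are compatible with the Kleene theorem. Reversals are not, and neither are concurrent events that can be aborted.

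\section{Preliminaries}
\label{s:prelim}

We use the framework of \cite{SZ-Presheaf,SZ-Track} and standard facts about finite automata and monadic second-order logic (MSO) on words~\cite{Thomas}.

\paragraph{Directed categories.}
A \emph{d-category} is a category $\cC$ with two wide subcategories, $\cC^+$ of \emph{formorphisms} and $\cC^-$ of \emph{backmorphisms}, such that an isomorphism lies in $\cC^+$ exactly when its inverse lies in $\cC^-$. Let $E(U)$ be the set of morphisms with codomain $U$. We call $\cC$ \emph{finitary} if it is small and every $E(U)$ is finite. \emph{Throughout, $\cC$ is a finitary d-category.}

A \emph{sieve} is a full subcategory that contains the domain of every morphism into one of its objects. Every finite set of objects of $\cC$ lies in a finite sieve.

\paragraph{Automata and track objects.}
The elements of a presheaf $X$ on $\cC$ are its \emph{cells}. We write $x\cdot h$ for $X[h](x)$ and call it a \emph{face} of $x$. The representable presheaf $U^\wedge$ has $E(U)$ as its set of cells. An \emph{automaton} is a presheaf with sets of start and accept cells, which maps of automata must preserve. It is \emph{finite} if it has finitely many cells.

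An automaton with one start cell $\bot$ and one accept cell $\top$ is a cospan of presheaves with representable feet. The \emph{concatenation} $\Gamma*\Delta$ of two such automata is the composite cospan, defined when the feet match. For $f\in\cC^+(V,U)$ and $g\in\cC^-(W,U)$, the cospan $V^\wedge\to U^\wedge\gets W^\wedge$ is an \emph{elementary track object}. \emph{Track objects} are finite concatenations of these, up to isomorphism.

\paragraph{Languages.}
A track object $\Gamma$ is \emph{subsumed} by $\Delta$ if there is a map of automata $\Gamma\to\Delta$. A \emph{language} is a class of track objects that is down-closed under subsumption. The language $\Lang(X)$ consists of the track objects that map to the automaton $X$. Languages of finite automata are \emph{regular}.

Let $L*M$ be the down-closure of $\{\Gamma*\Delta\mid \Gamma\in L,\ \Delta\in M\}$ and let $L^+=L\cup (L*L)\cup\cdots$. The \emph{rational} languages are generated by $\cup$, $*$ and ${}^+$ from $\emptyset$ and the down-closures of single elementary track objects. There is no parallel composition at this level of generality. We say that \emph{the Kleene theorem holds for $\cC$} if its regular and rational languages coincide.

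\paragraph{Paths and runs.}
Each $f\in\cC^+(V,U)$ gives a \emph{step} $\up f$ from $V$ to $U$, and each $g\in\cC^-(V,U)$ gives a step $\dn g$ from $U$ to $V$. A \emph{path} is a nonempty composable word of steps. A set of paths is \emph{regular} if it uses finitely many steps and is a regular set of words.

The \emph{moves} of a presheaf are the labelled edges
\[
 y\cdot f\xrightarrow{\ \up f\ }y
 \qquad\text{and}\qquad
 y\xrightarrow{\ \dn g\ }y\cdot g
\]
between its cells. In both cases $y$ is the \emph{top cell} of the move. A \emph{run} is a walk along moves, possibly of length zero, and its \emph{label} is its word of steps. A run is \emph{simple} if it repeats no cell. In an automaton, it is \emph{accepting} if it leads from a start cell to an accept cell.

A path $\omega=s_1\cdots s_n$ through objects $U_0,\dots,U_n$ is a zigzag in $\cC$. Let $T(\omega)$ be the colimit of the corresponding zigzag of the presheaves $U_i^\wedge$. The images of the identities $\id_{U_i}$ form the \emph{canonical run} of $T(\omega)$, whose ends we take as $\bot$ and $\top$. Then $T(\omega\omega')\cong T(\omega)*T(\omega')$, and the elementary track objects are the $T(\up f\dn g)$. For a single step $s$, the automaton $T(s)$ is elementary, with an identity as one leg. So the track objects are the $T(\omega)$, up to isomorphism.

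By the Yoneda lemma, presheaf maps $T(\omega)\to X$ correspond to runs in $X$ with label $\omega$. Hence
\begin{equation}
\label{e:runs}
 T(\omega)\in\Lang(X)\iff \omega\text{ labels an accepting run of }X.
\end{equation}
A language $L$ is determined by $\Path(L)=\{\omega\mid T(\omega)\in L\}$. For a set $R$ of paths, let $\gen R$ be the down-closure of $\{T(\omega)\mid\omega\in R\}$, and put $\cl(R)=\Path(\gen R)$. By \eqref{e:runs}, $\cl(R)$ consists of the nonempty labels of accepting runs of the automata $T(\omega)$ with $\omega\in R$.

\paragraph{Alphabets.}
An \emph{alphabet} is a presheaf $A$ such that every $A[U]$ is finite. Its category of elements $\cC/A$ has objects $(U,a)$ with $a\in A[U]$, and a morphism $(V,a\cdot h)\to(U,a)$ for each $h\colon V\to U$. With the for- and backmorphisms inherited from $\cC$, it is a finitary d-category. For example, if presheaves on $\cC$ are graphs and $A$ has one vertex and edge set $\Sigma$, then presheaves on $\cC/A$ are $\Sigma$-labelled graphs.

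For a finite set $K$, define an alphabet $A_K$ by $A_K[U]=K^{E(U)}$ and $(a\cdot h)(k)=a(hk)$. Presheaf maps $X\to A_K$ correspond to arbitrary colourings $\kappa$ of the cells of $X$ by $K$. The map associated with $\kappa$ sends $x$ to the function $h\mapsto\kappa(x\cdot h)$.

\section{Layer graphs}
\label{s:layers}

In this section we spell out the colimit that defines $T(\omega)$. This equips each cell with a position in $\omega$ and allows us to interpret $T(\omega)$ in the word $\omega$.

\begin{definition}
Let $\omega=s_1\cdots s_n$ be a path through $U_0,\dots,U_n$. The \emph{layer graph} $G(\omega)$ has vertices $(i,h)$ for $0\le i\le n$ and $h\in E(U_i)$. The vertices with first component $i$ form \emph{layer} $i$. There are two kinds of edges.
\begin{enumerate}
\item The \emph{labelled edges} are the moves of $U_i^\wedge$, placed in layer $i$.
\item The \emph{links} are undirected and unlabelled. They join $(i-1,h)$ to $(i,fh)$ if $s_i=\up f$, and $(i-1,gh)$ to $(i,h)$ if $s_i=\dn g$.
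\end{enumerate}
\end{definition}

Colimits of presheaves are computed objectwise. The cells of $T(\omega)$ are therefore the classes $[i,h]$ of vertices connected by links, with $[i,h]\cdot k=[i,hk]$, $\bot=[0,\id]$ and $\top=[n,\id]$.

\begin{definition}
A cell $x$ of $T(\omega)$ is \emph{alive} at position $i$ if it has a vertex in layer $i$. Its \emph{time} $\tau(x)$ is the last position at which it is alive.
\end{definition}

The positions at which a cell is alive form an interval, and all its faces are alive throughout this interval. At most $|E(U_i)|$ cells are alive at $i$.

\begin{lemma}
\label{l:lift}
Let $p,q$ be vertices of $G(\omega)$. Every walk from $p$ to $q$ projects to a run from $[p]$ to $[q]$ with the same label. Conversely, every such run lifts to a walk from $p$ to $q$ that performs each move in layer $\tau(y)$, where $y$ is the top cell of the move.
\end{lemma}
\begin{proof}
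The first claim is clear. For the second, choose for each move a vertex $(\tau(y),h)$ of its top cell. The move is the image of a labelled edge with this top vertex. Consecutive edges can be joined by links, because their endpoints represent the same cell. The same applies to $p$ and $q$ at the two ends.
\end{proof}

\begin{lemma}
\label{l:labels}
Let $A$ be an alphabet. The paths $\tilde\omega$ of $\cC/A$ that project to $\omega$ correspond to the presheaf maps $\varphi\colon T(\omega)\to A$. The automata $T(\tilde\omega)$ and $T(\omega)$ have the same cells, times and moves. The label in $T(\tilde\omega)$ of a move $x\xrightarrow{s}y$ consists of $s$, $\varphi(x)$ and $\varphi(y)$.
\end{lemma}
\begin{proof}
A path over $\omega$ is a run in $A$ with label $\omega$, which gives the first claim. The projection $E(U,a)\to E(U)$ is a bijection that respects composition and the d-structure, so it identifies $G(\tilde\omega)$ with $G(\omega)$. If $\tilde\omega$ passes through $(U_i,a_i)$, then the vertex $(i,h)$ lies over the element $a_i\cdot h=\varphi([i,h])$.
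\end{proof}

In particular, a path of $\cC/A_K$ is a pair $(\omega,\kappa)$ of a path of $\cC$ and a colouring of the cells of $T(\omega)$. For $\omega$ in a finite sieve $\cD$, we regard this pair as a relational structure on the set of cells. It has unary predicates for $\bot$, $\top$, the objects of $\cD$ and the colours. Its binary relations are $y=x\cdot h$, for each morphism $h$ of $\cD$, and $\tau(x)\le\tau(y)$.

\begin{lemma}
\label{l:mso}
For every MSO sentence, the pairs $(\omega,\kappa)$ with $\omega$ in $\cD$ that satisfy it form an effectively regular set of paths of $\cC/A_K$.
\end{lemma}
\begin{proof}
These paths are words over a finite set of steps. Add an end marker, so that the positions of the word correspond to the layers. A set of vertices of $G(\omega)$ is coded by one set of positions for each morphism of $\cD$. Links, faces and colours can be read off the letters, connectivity by links is MSO-definable, and sets of cells are sets of vertices closed under links. The sentence thus translates into an MSO sentence about words, and the classical B\"uchi--Elgot--Trakhtenbrot theorem applies.
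\end{proof}

\section{Regular languages}
\label{s:regular}

We now describe both rational and regular languages in terms of regular sets of paths.

\begin{lemma}
\label{l:rational}
A language is rational if and only if it equals $\gen R$ for a regular set $R$ of paths.
\end{lemma}
\begin{proof}
Extend $\gen{-}$ to sets of nonempty words of steps by discarding the words that are not paths. Discarding them preserves regularity. Since concatenation of track objects respects subsumption, $\gen{-}$ sends union, product and plus to $\cup$, $*$ and ${}^+$. The generators of the rational languages other than $\emptyset$ are the $\gen{\{\up f\dn g\}}$, and they include $\gen{\{s\}}$ for every step $s$. The claim follows from Kleene's theorem for words.
\end{proof}

The \emph{quotients} of a language $L$ are the languages $\Gamma\backslash L=\{\Delta\mid\Gamma*\Delta\in L\}$, for track objects $\Gamma$. For HDA, characterisations by quotients and by MSO on pomsets were given in \cite{FZ} and \cite{ABFF}. The automaton in the next proof resembles the power set duals of regular families of forests~\cite{EPTT}.

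\begin{theorem}
\label{t:regular}
For a language $L$, the following conditions are equivalent:
\begin{enumerate}
\item $L$ is regular;
\item $\Path(L)$ is regular;
\item $\Path(L)$ lies in a finite sieve and $L$ has finitely many quotients;
\item $\Path(L)$ is the set of those paths $\omega$ in some finite sieve for which $T(\omega)$ satisfies a fixed MSO sentence.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L=\Lang(X)$ with $X$ finite. The objects over which $X$ has cells form a finite sieve, which contains $\Path(L)$. The existence of a map $T(\omega)\to X$ is expressed using one set variable for each cell of $X$. So (1) implies (4), and (4) implies (2) by Lemma~\ref{l:mso}.

For a path $\omega$, the nonempty words in $\omega^{-1}\Path(L)$ form the set $\Path(T(\omega)\backslash L)$. A nonempty word that is not a path has the empty quotient. So (2) and (3) are equivalent by the Myhill--Nerode theorem for words.

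It remains to derive (1) from (2). Let $\cD$ be a finite sieve containing $\Path(L)$. Let $(Q,\delta,q_0,F)$ be a complete deterministic automaton over the steps of $\cD$ that accepts $\Path(L)\cup\{\varepsilon\}$, and let $K$ be the power set of $Q$. For $U$ in $\cD$ put
\[
 X[U]=\{a\in A_K[U]\mid \delta(a(h),s)\subseteq a(h')\text{ for every move }h\xrightarrow{s}h'\text{ of }U^\wedge\},
\]
and put $X[U]=\emptyset$ otherwise. Maps of representable presheaves preserve moves, so $X$ is a finite subpresheaf of $A_K$. Let $a$ be a start cell if $q_0\in a(\id)$, and an accept cell if $a(\id)\subseteq F$.

Every move $a\xrightarrow{s}a'$ of $X$ satisfies $\delta(a(\id),s)\subseteq a'(\id)$. This is the defining condition for its top cell, applied to the move $f\to\id$ if $s=\up f$ and to $\id\to g$ if $s=\dn g$. The label $\omega$ of an accepting run therefore satisfies $\delta(q_0,\omega)\in F$. Hence $\Lang(X)\subseteq L$.

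Conversely, let $\omega\in\Path(L)$ and colour the cells of $T(\omega)$ by
\[
 \kappa(x)=\{\delta(q_0,u)\mid u\text{ labels a run from }\bot\text{ to }x\}.
\]
Then $\delta(\kappa(x),s)\subseteq\kappa(y)$ for every move $x\xrightarrow{s}y$, so the associated map $T(\omega)\to A_K$ takes values in $X$. Clearly $q_0\in\kappa(\bot)$. Since $L$ is down-closed, \eqref{e:runs} gives $\kappa(\top)\subseteq F$. Thus $T(\omega)\in\Lang(X)$.
\end{proof}

\begin{proposition}
\label{p:reduction}
Every regular language is rational. The Kleene theorem holds for $\cC$ if and only if $\cl(R)$ is regular for every regular set $R$ of paths.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{l:rational} and Theorem~\ref{t:regular}, using $L=\gen{\Path(L)}$ and $\cl(R)=\Path(\gen R)$.
\end{proof}

\section{Echoes}
\label{s:echoes}

In this section we introduce the obstruction to the Kleene theorem. If a run passes through many regions twice, suitable labels make it report the same number twice, and no finite automaton can compare the two reports.

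\begin{definition}
\label{d:echo}
An \emph{echo of depth $k$} of a path $\omega$ consists of
\begin{enumerate}
\item an accepting run $\alpha\pi_1\beta\pi_2\gamma$ of $T(\omega)$ in which $\pi_1$ and $\pi_2$ are simple, and
\item $k$ pairwise disjoint intervals of positions, each of which contains the time of a cell of $\pi_1$ and the time of a cell of $\pi_2$.
\end{enumerate}
The d-category $\cC$ is \emph{echo-free} if, for each finite sieve $\cD$, the depths of the echoes of paths in $\cD$ are bounded.
\end{definition}

The runs $\pi_1$ and $\pi_2$ may share cells, and they may visit the intervals in any order.

We need a way of recording a simple run in a colouring. Let $S$ be the set of steps of a finite sieve $\cD$, and put
\[
 K_0=\{\mathsf{blank}\}\cup\big((S\cup\{\triangleright\})\times(S\cup\{\triangleleft\})\times\{0,1\}\big).
\]

\begin{definition}
Let $\omega$ be a path in $\cD$, let $\pi=(x_0\xrightarrow{t_1}x_1\to\cdots\xrightarrow{t_m}x_m)$ be a simple run of $T(\omega)$, and let $F$ be a set of cells of $\pi$, called \emph{flagged}. The \emph{code} of $(\pi,F)$ colours $x_j$ by $(t_j,t_{j+1},e_j)$, where $t_0=\triangleright$, $t_{m+1}=\triangleleft$, and $e_j=1$ if and only if $x_j\in F$. All other cells are blank.

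For any colouring by $K_0$, a move $x\xrightarrow{s}y$ is \emph{guided} if $s$ is the second component of the colour of $x$ and the first component of the colour of $y$.
\end{definition}

\begin{lemma}
\label{l:code}
The guided moves of the code of $(\pi,F)$ are exactly the moves of $\pi$. Being a code is an MSO-definable property of colourings.
\end{lemma}
\begin{proof}
The moves of $\pi$ are guided. Let $x_i\xrightarrow{s}x_j$ be guided, so that $t_{i+1}=s=t_j$. If $s=\dn g$, then $x_j=x_i\cdot g=x_{i+1}$. If $s=\up f$, then $x_i=x_j\cdot f=x_{j-1}$. In both cases $j=i+1$, since $\pi$ is simple.

It follows that a colouring is a code if and only if its non-blank cells and guided moves form one simple run, with $\triangleright$ occurring exactly at the first cell and $\triangleleft$ exactly at the last. This is expressible in MSO.
\end{proof}

\begin{proposition}
\label{p:necessary}
If $\cC$ is not echo-free, then the Kleene theorem fails for $\cC/A_K$ for some finite set $K$.
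\end{proposition}
\begin{proof}
Let $\cD$ be a finite sieve with echoes of unbounded depth, and let $K=K_0\times K_0$.

Call two sets $F_1,F_2$ of cells \emph{matched} if they can be listed as $x_1,\dots,x_j$ and $y_1,\dots,y_j$ so that $x_i$ and $y_i$ both have smaller time than $x_{i+1}$ and $y_{i+1}$, for all $i<j$. Matched sets have the same size. The property is MSO-definable: guess a two-colouring of $F_1\cup F_2$ that depends only on time, and require that each maximal monochromatic block, in the order of time, contains exactly one element of $F_1$ and exactly one of $F_2$.

Let $R$ consist of the pairs $(\omega,\kappa)$ such that $\omega$ lies in $\cD$ and the two components of $\kappa$ are codes with matched sets of flagged cells. By Lemmas \ref{l:mso} and \ref{l:code}, $R$ is a regular set of paths of $\cC/A_K$. By Proposition~\ref{p:reduction}, it suffices to show that $\cl(R)$ is not regular.

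Suppose that a deterministic automaton with $k$ states accepts $\cl(R)$. Take an echo $\alpha\pi_1\beta\pi_2\gamma$ of a path $\omega$ in $\cD$, with intervals $I_1<\dots<I_{k+1}$. Choose cells $x_i$ of $\pi_1$ and $y_i$ of $\pi_2$ with times in $I_i$. For $1\le j\le k+1$, let $\kappa_j$ be the pair of codes of
\[
 (\pi_1,\{x_1,\dots,x_j\})\qquad\text{and}\qquad(\pi_2,\{y_1,\dots,y_j\}).
\]
Then $(\omega,\kappa_j)\in R$. Let $u_j$ and $v_j$ be the labels of $\alpha\pi_1$ and $\beta\pi_2\gamma$ in $T(\omega,\kappa_j)$, so that $u_jv_j\in\cl(R)$. There are $i\ne j$ such that $u_i$ and $u_j$ lead to the same state. Hence $u_iv_j\in\cl(R)$.

So $u_iv_j$ labels an accepting run of $T(\omega',\kappa')$ for some $(\omega',\kappa')\in R$. Let the components of $\kappa'$ be the codes of $(\theta_1,F_1)$ and $(\theta_2,F_2)$. By Lemma~\ref{l:labels}, the label of a move determines the colours of both its ends. Consider the part of the run that carries the label of $\pi_1$ within $u_i$. It has at least one move, as $k+1\ge2$. With respect to the first component of $\kappa'$, it starts at a cell marked $\triangleright$, uses only guided moves, and ends at a cell marked $\triangleleft$. By Lemma~\ref{l:code} it equals $\theta_1$. Its label shows $i$ flagged cells, so $|F_1|=i$. The same argument for the label of $\pi_2$ within $v_j$ gives $|F_2|=j$. This is impossible, because $F_1$ and $F_2$ are matched.
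\end{proof}

\section{Echo-free categories}
\label{s:echo-free}

We now prove the converse and with it the main theorem. A bound on echoes has two consequences. The cycles of a track object can generate only finitely many different sets of labels, and the moves outside cycles made before and after any moment of a run can be separated by boundedly many cuts.

Until Theorem~\ref{t:main}, fix a finite sieve $\cD$ whose echoes have depth at most $N\ge1$. Let $S$ be its set of steps and $d$ the maximum of $|E(U)|$ over its objects. All paths lie in $\cD$.

A cell of $T(\omega)$ is \emph{useful} if it lies on an accepting run. A \emph{strong component} is a class of cells that can reach each other by runs. A move is \emph{transient} if its ends lie in different strong components.

\begin{lemma}
\label{l:short}
A simple run within a strong component of useful cells has at most $dN$ cells.
\end{lemma}
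\begin{proof}
Let $\pi$ be such a run with more than $dN$ cells. Its cells have at least $N+1$ different times. Some run $\beta$ leads from the end of $\pi$ to its beginning, and hence there is an accepting run $\alpha\pi\beta\pi\gamma$. With $N+1$ singleton intervals, this is an echo of depth $N+1$.
\end{proof}

For vertices $x,y$ of a directed graph $H$ with edge labels in $S$, let $L_H(x,y)$ be the set of labels of walks from $x$ to $y$.

\begin{lemma}
\label{l:finite-family}
For every $\ell\ge1$ there is a finite family $\sF_\ell$ of subsets of $S^*$, containing $\emptyset$, such that $L_H(x,y)\in\sF_\ell$ whenever all simple walks in $H$ that start at $x$ have at most $\ell$ vertices. A bound on $|\sF_\ell|$ is computable from $|S|$ and $\ell$.
\end{lemma}
\begin{proof}
Let $\sF_0$ be the empty family. Let $\sF_\ell$ consist of all sets
\[
 \Big(S_0\cup\bigcup_{(s,L,s')\in P}sLs'\Big)^{\!*}M,
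 \qquad\text{where}\quad M=\{\varepsilon\}\quad\text{or}\quad M=\bigcup_{(s,L)\in P'}sL,
\]
for $S_0\subseteq S$, $P\subseteq S\times\sF_{\ell-1}\times S$ and $P'\subseteq S\times\sF_{\ell-1}$.

We argue by induction on $\ell$. Let $H'$ be $H$ with $x$ deleted. If there is an edge from $x$ to $z\ne x$, then simple walks in $H'$ that start at $z$ have at most $\ell-1$ vertices, so $L_{H'}(z,z')\in\sF_{\ell-1}$ for all $z'$. For $\ell=1$ there is no such $z$. Splitting the walks from $x$ to $y$ at their visits to $x$ puts $L_H(x,y)$ in the displayed form.
\end{proof}

Put $\ell=(2d+1)dN+2d$ and $\sF=\sF_\ell$. For a path $\sigma$, we call the first and last layer of $G(\sigma)$ its \emph{outer layers}. For vertices $p,q$ of the outer layers, let $L_\sigma(p,q)$ be the set of labels of walks from $p$ to $q$ in $G(\sigma)$. If $\sigma$ is a factor of $\omega$, we regard $G(\sigma)$ as a subgraph of $G(\omega)$.

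\begin{lemma}
\label{l:excursion}
Let $\sigma$ be a factor of $\omega$ and let $p,q$ lie in the outer layers of $G(\sigma)$. If the cells of $p$ and $q$ in $T(\omega)$ are useful and lie in the same strong component, then $L_\sigma(p,q)\in\sF$.
\end{lemma}
\begin{proof}
We may assume that $L_\sigma(p,q)\ne\emptyset$. Let $H$ be the graph of moves between those cells of $T(\sigma)$ that lie on a run from $[p]$ to $[q]$. By Lemma~\ref{l:lift}, $L_\sigma(p,q)=L_H([p],[q])$. The canonical map $T(\sigma)\to T(\omega)$ sends $H$ into the given strong component.

At most $2d$ cells of $T(\sigma)$ meet an outer layer. Every other cell is closed under the links of $G(\omega)$, so the canonical map is injective on the other cells. Deleting the cells that meet an outer layer thus cuts a simple run in $H$ into at most $2d+1$ runs, each of which remains simple in $T(\omega)$. By Lemma~\ref{l:short}, a simple run in $H$ has at most $\ell$ cells. Now apply Lemma~\ref{l:finite-family}.
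\end{proof}

\begin{proposition}
\label{p:sufficient}
If $R$ is a regular set of paths in $\cD$, then $\cl(R)$ is regular. A bound on its number of left quotients is computable from $\cD$, $N$ and an automaton for $R$.
\end{proposition}
\begin{proof}
Fix a deterministic automaton for $R$. Let $W$ be the set of labels of accepting runs of the $T(\omega)$ with $\omega\in R$. Then $\cl(R)=W\setminus\{\varepsilon\}$, so it suffices to treat $W$. We assign one of finitely many profiles to each pair $(u,v)$ of words with $uv\in W$, and show that pairs with the same profile can be spliced.

Given $(u,v)$, choose $\omega\in R$, of length $n$ say, and an accepting run $\pi'\pi''$ of $T(\omega)$ whose two parts have labels $u$ and $v$. Lift it as in Lemma~\ref{l:lift} to a walk $\xi'\xi''$ from $(0,\id)$ to $(n,\id)$. Let $z$ be the vertex where $\xi'$ ends. Call a position \emph{early} if $\xi'$ performs a transient move in its layer, and \emph{late} if $\xi''$ does. A position may be both, or neither.

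\smallskip\noindent
(A)\; There are no $N+1$ disjoint intervals that each contain an early and a late position.

Erase cycles from $\pi'$ and from $\pi''$ until they become simple runs $\pi_1$ and $\pi_2$. No transient move is erased, since none lies on a cycle. By the choice of the lift, every early position is therefore the time of a cell of $\pi_1$, and every late position is the time of a cell of $\pi_2$. The intervals would turn the accepting run $\pi_1\pi_2$ into an echo of depth $N+1$.

\smallskip\noindent
(B)\; There are \emph{cuts} $0=i_0<\dots<i_m=n$ with $m\le N+2$ such that $z$ lies in the layer of a cut, and no open interval $(i_{j-1},i_j)$ contains both an early and a late position.

Put $t_0=-1$. As long as possible, let $t_{j+1}$ be the least $t$ such that $(t_j,t]$ contains an early and a late position. By (A), this produces $t_1,\dots,t_r$ with $r\le N$. Take as cuts these positions together with $0$, $n$ and the position of $z$.

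\smallskip
The cuts factor $\omega$ into \emph{pieces} $\sigma_1\cdots\sigma_m$. We say that $\sigma_j$ \emph{belongs to the prefix} if $(i_{j-1},i_j)$ contains no late position. Otherwise it \emph{belongs to the suffix}, and then $(i_{j-1},i_j)$ contains no early position. The vertices in the layers of cuts are called \emph{ports}. We name the port $(i_j,h)$ by the pair $(j,h)$. The \emph{profile} of $(u,v)$ records
\begin{itemize}
\item the number $m$ and the name of $z$;
\item for each cut $i_j$, the object $U_{i_j}$ and the state of the automaton for $R$ after $i_j$ letters of $\omega$;
\item for each piece, whether it belongs to the prefix or to the suffix;
\item for each piece $\sigma_j$ and all ports $p,q$ in its outer layers, whether $L_{\sigma_j}(p,q)\in\sF$, and if so, the set $L_{\sigma_j}(p,q)$ itself.
\end{itemize}
There are finitely many profiles, and a bound $b$ on their number is computable.

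\smallskip\noindent
(C)\; If $(u,v)$ and $(\bar u,\bar v)$ have the same profile, then $u\bar v\in W$.

We mark the data chosen for $(\bar u,\bar v)$ with bars. Let $\hat\sigma_j=\sigma_j$ if the $j$th piece belongs to the prefix, and $\hat\sigma_j=\bar\sigma_j$ otherwise. The objects and states at the cuts agree, so $\hat\omega=\hat\sigma_1\cdots\hat\sigma_m$ is a path in $R$. We identify the ports of $G(\omega)$, $G(\bar\omega)$ and $G(\hat\omega)$ by their names.

The walk $\xi'$ starts and ends at a port. Split it at all its visits to ports. We claim that for each resulting segment, from $p$ to $q$ say, $G(\hat\omega)$ has a walk from $p$ to $q$ with the same label. A segment is either a single labelled edge in the layer of a cut, or it lies in some $G(\sigma_j)$ and has all its labelled edges in layers strictly between $i_{j-1}$ and $i_j$. This leaves three cases.
\begin{itemize}
\item A labelled edge in the layer of a cut is also present in $G(\hat\omega)$, because the objects at the cuts agree.
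\item If the segment lies in a piece that belongs to the prefix, then it is present in $G(\hat\omega)$ as well.
\item Otherwise its piece $\sigma_j$ belongs to the suffix. As $(i_{j-1},i_j)$ contains no early position, the segment performs no transient move. So the cells of $p$ and $q$ lie in one strong component of $T(\omega)$, and they are useful. By Lemma~\ref{l:excursion}, $L_{\sigma_j}(p,q)\in\sF$. The profiles agree, so this set equals $L_{\bar\sigma_j}(p,q)=L_{\hat\sigma_j}(p,q)$, which therefore contains the label of the segment.
\end{itemize}
Hence $u$ labels a walk in $G(\hat\omega)$ from the port named $(0,\id)$ to $z$. Apply the same argument to $\bar\xi''$ in $G(\bar\omega)$, exchanging prefix with suffix and early with late. It shows that $\bar v$ labels a walk in $G(\hat\omega)$ from $z$ to the port named $(m,\id)$. By Lemma~\ref{l:lift}, $u\bar v\in W$.

\smallskip
By (C), the quotient $u^{-1}W$ consists of those $\bar v$ for which some pair $(\bar u,\bar v)$ has the same profile as some pair $(u,v)$. It thus depends only on the set of profiles of pairs with first component $u$. So $W$ has at most $2^b$ left quotients.
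\end{proof}

We can now state the main theorem.

\begin{theorem}
\label{t:main}
For a finitary d-category $\cC$, the following conditions are equivalent:
\begin{enumerate}
\item for every alphabet $A$, the regular and the rational languages over $\cC/A$ coincide;
\item for every alphabet $A$, the regular languages over $\cC/A$ are closed under $*$ and ${}^+$;
\item $\cC$ is echo-free.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). The empty automaton and the elementary track objects are finite automata, and the language of a coproduct is the union of the languages. So (2) implies that rational languages are regular, which gives (1) by Proposition~\ref{p:reduction}.

Condition (1) implies (3) by Proposition~\ref{p:necessary}. Assume (3). By Lemma~\ref{l:labels}, a path of $\cC/A$ has the same echoes as its projection to $\cC$. A finite sieve of $\cC/A$ projects into a finite sieve of $\cC$, so $\cC/A$ is echo-free. Every regular set of paths lies in a finite sieve. Hence (1) follows from Propositions \ref{p:sufficient} and \ref{p:reduction}, applied to $\cC/A$.
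\end{proof}

\section{Decision problems}
\label{s:decision}

In this section $\cC$ is finite, and is given by its composition table and its lists of for- and backmorphisms. We first decide the conditions of Theorem~\ref{t:main}. We then build d-categories from two-way machines to obtain a matching lower bound, as well as undecidability for a fixed alphabet.

\begin{lemma}
\label{l:upper}
Echo-freeness of a finite d-category is decidable in polynomial space. If it holds, a bound on the depth of echoes is computable.
\end{lemma}
\begin{proof}
We describe a nondeterministic word automaton that processes the positions $0,\dots,n$ of a path $\omega$ in turn and guesses an echo.

Let $\lambda_i$ be the equivalence relation on layer $i$ of being connected by links within the layers $\le i$. Define $\rho_i$ likewise using the layers $\ge i$. Two vertices of layer $i$ represent the same cell if and only if they are related by the join $\lambda_i\vee\rho_i$, as one sees by splitting a chain of links at its visits to layer $i$. The relations $\lambda_0$ and $\rho_n$ are equality. Moreover, $\lambda_i$ is determined by $\lambda_{i-1}$ and $s_i$, while $\rho_{i-1}$ is determined by $\rho_i$ and $s_i$. The automaton guesses these relations and checks these conditions. It then knows the cells alive at each position and, from the links, which of them remain alive at the next. We say that a cell $x$ \emph{dies} at $\tau(x)$.

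By erasing cycles, we may assume that all five runs in Definition~\ref{d:echo} are simple. When a cell first appears, the automaton guesses on which of these runs it lies, and which of their six endpoints it is. It checks that each endpoint is chosen once, that the first is $\bot$ and that the last is $\top$. It guesses each move of each run at the position where its top cell dies. Both ends of the move are alive there.

A set of cells containing two given endpoints, together with a set of moves between these cells, forms a simple run between the endpoints if and only if the following holds. The graph is connected, and all in- and out-degrees are $1$, except for in-degree $0$ at the first endpoint and out-degree $0$ at the last. For each run, the automaton stores the degrees of the cells currently alive and checks them when the cells die. It also stores the partition of these cells into the connected fragments built so far, and checks that exactly one fragment ever loses its last living cell.

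Finally, the automaton keeps two bits. It sets bit $j$ at each position where a cell of $\pi_j$ dies. If both bits are set after a position has been processed, it \emph{ticks} and resets them. This greedily selects as many disjoint intervals as possible. So the maximal number of ticks in an accepting computation on $\omega$ is the maximal depth of an echo of $\omega$.

Depths are thus unbounded if and only if some accepting computation contains a cycle with a tick. Otherwise they are bounded by the number of states. States have polynomial size and transitions can be checked in polynomial space. The existence of such a cycle is therefore decidable in polynomial space by Savitch's theorem.
\end{proof}

\begin{proposition}
\label{p:effective}
Over a finite echo-free d-category, a finite automaton can be computed from a rational expression. Inclusion and equivalence of rational expressions are decidable.
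\end{proposition}
\begin{proof}
Lemma~\ref{l:rational} turns an expression into a regular set $R$. For a given word $w$, the existence of an accepting run of $T(\omega)$ with label $w$ is a first-order property. By Lemma~\ref{l:mso}, we can decide whether some $\omega\in R$ has it. So membership in $\cl(R)$ is decidable. Lemma~\ref{l:upper} and Proposition~\ref{p:sufficient} give a bound $k$ on the number of left quotients of $\cl(R)$. Words of length less than $k$ suffice to represent and to distinguish these quotients. We can thus compute a deterministic word automaton for $\cl(R)$. Such automata decide inclusion, and the proof of Theorem~\ref{t:regular} turns them into presheaf automata.
\end{proof}

We turn to the lower bounds.

\begin{definition}
A \emph{board} consists of disjoint finite sets $\Sigma$ and $B$, a finite set $Q$ with a distinguished element $\vout$ and at least one other element, and a finite $\Sigma$-labelled directed graph $|c|$ for each $c\in B\cup\{\lend,\rend\}$. These come with injections of $Q$ into their sets of vertices:
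\begin{itemize}
\item for $b\in B$, injections $l_b,r_b$ into $|b|$ that agree on $\vout$ and otherwise have disjoint images;
\item an injection $r_\lend$ into $|\lend|$, and a vertex $\vin$ of $|\lend|$ outside its image;
\item an injection $l_\rend$ into $|\rend|$.
\end{itemize}
No edge may enter $\vin$ or leave an image of $\vout$. For $w=b_1\cdots b_n\in B^*$, let $M_w$ be obtained from $|\lend|,|b_1|,\dots,|b_n|,|\rend|$ by gluing each $r$-image of $Q$ to the next $l$-image. Let $L(M_w)$ be the set of labels of its walks from $\vin$ to $\vout$.
\end{definition}

We associate a finite d-category with a board. Its objects are $o$, $v$ and the elements of $\Sigma\cup B\cup\{\lend,\rend\}$. Let $|o|$ be a single vertex, let $|v|$ be the set $Q$ without edges, and for $a\in\Sigma$ let $|a|$ be one $a$-labelled edge with distinct ends. The morphisms are the identities, the maps $l_c$ and $r_c$ from $|v|$, and all maps of labelled graphs whose domain is $|o|$ or some $|a|$. They are closed under composition, and only the identities are invertible. Besides the identities,
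\begin{itemize}
\item the formorphisms are the $l_c$, the vertex $\vin\colon o\to\lend$ and the source vertices $o\to a$;
\item the backmorphisms are the $r_c$, the vertex $\vout\colon o\to\rend$ and the target vertices $o\to a$.
\end{itemize}

Identity steps only repeat a layer and contribute a loop at every cell. Erasing and inserting them affects neither the regularity of closures nor the depth of echoes, so we disregard them. Each object $x\notin\{o,v\}$ receives exactly one non-identity formorphism $f$ and one non-identity backmorphism $g$. We also write $x$ for the path $\up f\dn g$. Every path is then a factor of a product of letters $a\in\Sigma$ and \emph{blocks} $\lend w\rend$ with $w\in B^*$.

\begin{lemma}
\label{l:board}
In the d-category of a board, the accepting runs of $T(\omega)$ are exactly those obtained from the canonical run by replacing its passages through some complete blocks $\lend w\rend$ by walks from $\vin$ to $\vout$ in $M_w$. Time does not decrease along the canonical run.
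\end{lemma}
\begin{proof}
The cells of $T(\lend w\rend)$ over $o$ and $\Sigma$ are the vertices and edges of $M_w$, with $\bot=\vin$ and $\top=\vout$. The other cells are the inner cells of the canonical run. Inspecting top cells shows that the moves are those of the canonical run and two for each edge of $M_w$, which traverse that edge. The canonical run meets $M_w$ only at its ends.

In the track object of a block or a letter, no move enters $\bot$ or leaves $\top$. An accepting run of a concatenation therefore passes through the factors in turn. In an incomplete factor at either end of $\omega$, it starts or ends at an inner cell of the canonical run of a block or letter, and so must follow that run. This proves the first claim.

For the second, the cell $[i,\id]$ has time $i$ if $U_i\notin\{o,v\}$, and time $\min(i+1,n)$ otherwise.
\end{proof}

If time does not decrease along accepting runs of $T(\omega)$, then every interval of an echo contains the time of the last cell of $\pi_1$. \emph{In this case all echoes of $\omega$ have depth at most $1$.}

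\begin{theorem}
\label{t:pspace}
It is PSPACE-complete to decide, for a finite d-category $\cC$, whether the Kleene theorem holds for $\cC/A$ for all alphabets $A$.
\end{theorem}
\begin{proof}
Theorem~\ref{t:main} and Lemma~\ref{l:upper} give the upper bound. For the lower bound, we use the PSPACE-completeness of deciding whether deterministic automata $D_1,\dots,D_k$ over a set $B$ accept a common word~\cite{Kozen}. We may assume $k\ge2$. After adding a letter that fixes all states, we may also assume that the intersection of their languages is empty or infinite.

Take a board with $|\Sigma|=1$. Let $Q$ consist of $\vout$, the states of all the $D_j$, and return states $e_1,\dots,e_{k-1}$. The graph $|b|$ has an edge $l_b(q)\to r_b(q')$ for every transition $q\xrightarrow{b}q'$, and edges $r_b(e_j)\to l_b(e_j)$. The graph $|\lend|$ has edges from $\vin$ to the initial state of $D_1$ and from $e_j$ to the initial state of $D_{j+1}$. The graph $|\rend|$ has edges from the final states of $D_j$ to $e_j$ for $j<k$, and from those of $D_k$ to $\vout$. A walk from $\vin$ to $\vout$ in $M_w$ runs $D_1,\dots,D_k$ on $w$ in turn. It exists if and only if all of them accept $w$.

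If there is no common word, then every accepting run is canonical by Lemma~\ref{l:board}, and echoes have depth at most $1$. If $w$ is a common word, then the sweeps for $D_1$ and $D_2$ are simple parts of an accepting run of $T(\lend w\rend)$. For each letter of $w$, both contain an edge of the corresponding copy of $|b|$. Such an edge is alive only at the position of that copy. This gives an echo of depth $|w|$. So the d-category is echo-free if and only if the intersection is empty. It can be constructed in polynomial time.
\end{proof}

\begin{theorem}
\label{t:undecidable}
It is undecidable whether the Kleene theorem holds for a given finite d-category.
\end{theorem}
\begin{proof}
Consider nondeterministic one-counter automata that have zero tests and no $\varepsilon$-moves, change the counter by at most one per move, and accept by final state. Their universality problem is undecidable, since they can accept the words that do not encode a halting computation of a given two-counter machine; see also~\cite{Ibarra}. Regularity is then undecidable by Greibach's argument~\cite{Greibach}. Indeed, if $J\subseteq\Sigma_0^*$ is accepted by such an automaton, then so is
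\[
 J\#\{0,1\}^*\ \cup\ \Sigma_0^*\#\{0^n1^n\mid n\ge1\},
\]
and this set is regular if and only if $J=\Sigma_0^*$.

Given such an automaton over $\Sigma$, let $J_n$ be the set of nonempty words it accepts with the counter at most $n+1$ throughout. The $J_n$ form an increasing sequence of regular sets. Their union $J_\infty$ is the set of nonempty accepted words.

We construct a board with $B=\{b\}$ and $L(M_{b^n})=J_n$. Let $Q$ consist of the states and $\vout$. The graph $|\lend|$ contains the configurations with counter $0$ or $1$ and the transitions between them, and $r_\lend$ selects those with counter $1$. The graph $|b|$ contains the configurations for two consecutive positive counter values, selected by $l_b$ and $r_b$, and the transitions between them. The graph $|\rend|$ has no edges. The vertex $\vin$ receives copies of the edges leaving the initial configuration. Finally, each edge into an accepting configuration is duplicated as an edge into $\vout$.

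We claim that the Kleene theorem holds for the d-category of this board if and only if $J_\infty$ is regular. By Lemma~\ref{l:board}, $\cl(\lend b^*\rend)\cap\Sigma^+=J_\infty$, which gives one direction by Proposition~\ref{p:reduction}.

Conversely, let $J_\infty$ be regular, and take a finite word automaton for a regular set $R$ of paths. For states $p,q$, let $J_{pq}$ be the union of the $J_n$ for which $\lend b^n\rend$ leads from $p$ to $q$. This set is empty, or equal to some $J_n$, or equal to $J_\infty$. So it is regular. Insert an automaton for $J_{pq}$ between $p$ and $q$, for all $p$ and $q$. By Lemma~\ref{l:board}, the result accepts $\cl(R)$.
\end{proof}

\begin{remark}
In this d-category, $\gen{\Sigma^+}\subseteq\gen{\lend b^*\rend}$ if and only if $J_\infty=\Sigma^+$. Inclusion of rational expressions over finite d-categories is therefore undecidable, so echo-freeness cannot be omitted from Proposition~\ref{p:effective}.
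\end{remark}

\section{Cubical automata}
\label{s:cubical}

We finish by applying Theorem~\ref{t:main} to models of concurrency. The following condition on commutative squares covers most of the positive cases.

\begin{proposition}
\label{p:lifting}
Assume that all for- and backmorphisms of $\cC$ are monic, and that
\begin{equation}
\label{e:lifting}
 hf=gk\ \text{ with } f\in\cC^+\text{ and } g\in\cC^-\quad\implies\quad h\text{ factors through }g.
\end{equation}
Then all echoes have depth at most $1$, and the Kleene theorem holds over every alphabet.
\end{proposition}
\begin{proof}
It suffices to show that no move of $T(\omega)$ decreases time. This is clear for a move $y\to y\cdot g$, since faces of $y$ are alive whenever $y$ is.

By monicity, each vertex of $G(\omega)$ has at most one link to each neighbouring layer. So a cell has at most one vertex in each layer. Consider a move $y\cdot f\to y$, and let $(i,h)$ be the vertex of $y$ with $i=\tau(y)$. If $i$ is the last position of $\omega$, there is nothing to prove. Otherwise $(i,h)$ has no link to layer $i+1$. Hence $s_{i+1}=\dn g$ for some $g$ through which $h$ does not factor. By \eqref{e:lifting}, $hf$ does not factor through $g$ either. So $(i,hf)$, the only vertex of $y\cdot f$ in layer $i$, has no link to layer $i+1$. Thus $\tau(y\cdot f)=i$.
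\end{proof}

\paragraph{Variants of HDA.}
We recall the base categories of~\cite{SZ-Track}. A \emph{c-map} $h\colon V\to U$ of finite sets is an injection together with a function $\varepsilon_h\colon U\to\{0,*,1\}$ that takes the value $*$ exactly on the image. In a composite, $\varepsilon_{hf}(u)$ equals $\varepsilon_f(h^{-1}(u))$ on the image of $h$ and $\varepsilon_h(u)$ elsewhere. Formorphisms omit the value $1$, and backmorphisms omit the value $0$. All c-maps are monic \cite[Section~3]{SZ-Track}.

An \emph{lec-set} is a finite set with a labelling and an irreflexive event relation. Maps of lec-sets are c-maps that preserve labels, and preserve and reflect the event relation. Let $\cV$ be a sieve of lec-sets. Suitable choices of $\cV$ give ordinary, symmetric, mixed, ordered and non-self-concurrent HDA, and HDA with event relations. We restrict the underlying sets to the sets $\{1,\dots,n\}$. This gives an equivalent d-category, which is finitary.

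By \cite[Theorem~8.5 and Proposition~9.7]{SZ-Track}, track objects over $\cV$ correspond to interval \emph{$\cV$-iposets}: labelled interval orders with an event relation and two interfaces, all of whose antichains belong to $\cV$ up to isomorphism. The correspondence respects subsumption and concatenation. Elementary track objects correspond to the \emph{discrete} iposets, those with empty precedence order.

\begin{theorem}
\label{t:variants}
Let $\cV$ be any sieve of lec-sets. A set of isomorphism classes of interval $\cV$-iposets is the language of a finite $\cV$-automaton if and only if it is obtained by $\cup$, $*$ and ${}^+$ from $\emptyset$ and the down-closures of single discrete $\cV$-iposets. These languages are also characterised by Theorem~\ref{t:regular}, and their inclusion problem is decidable.
\end{theorem}
\begin{proof}
We verify \eqref{e:lifting}. Let $hf=gk$, and let $u$ lie outside the image of $g$. Then $\varepsilon_{hf}(u)=\varepsilon_{gk}(u)=\varepsilon_g(u)=1$. Since $\varepsilon_f$ omits the value $1$, the element $u$ lies outside the image of $h$, and $\varepsilon_h(u)=1$. So the injection $l=g^{-1}h$ and the function $\varepsilon_l=\varepsilon_h\circ g$ define a c-map with $h=gl$. It respects labels and event relations because $g$ and $h$ do.

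The first claim now follows from Proposition~\ref{p:lifting} with the terminal alphabet. Any two expressions or finite automata lie in a computable finite sieve, so inclusion is decidable by Proposition~\ref{p:effective}.
\end{proof}

\paragraph{Degeneracies, connections and reversals.}
Fix $e\ge1$. By a \emph{cube category} we mean a category of functions between the sets $\{0,1\}^n$, $0\le n\le e$, that contains all maps which delete a coordinate or insert a constant one. Its formorphisms are the maps that only insert $0$s, and its backmorphisms are those that only insert $1$s. Such a category may also contain connections, symmetries or reversals~\cite{GM}, or diagonals.

\begin{theorem}
A cube category satisfies the Kleene theorem over every alphabet if and only if all its morphisms are monotone. Equivalently, it does not contain the reversal $r(t)=1-t$ of $\{0,1\}$.
\end{theorem}
\begin{proof}
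A non-monotone map decreases some coordinate along some edge of its domain. Composing it with the inclusion of that edge and the projection to that coordinate gives $r$. So the two conditions are equivalent.

Assume that all morphisms are monotone, and let $hf=gk$ as in \eqref{e:lifting}. Each coordinate that $g$ sets to $1$ has value $1$ at $h(0,\dots,0)=hf(0,\dots,0)$. By monotonicity, it has value $1$ on the whole image of $h$. So $h=gph$, where $p$ deletes these coordinates, and Proposition~\ref{p:lifting} applies.

Now assume that $r$ is present. Let $\delta_0,\delta_1\colon\{0,1\}^0\to\{0,1\}$ be the two vertices. The canonical run of $T((\up{\delta_0}\dn{\delta_1})^n)$ is simple and traverses $n$ edges. For each such edge $y$, the cell $y\cdot r$ leads back from $y\cdot\delta_1$ to $y\cdot\delta_0$. The canonical run thus lies in one strong component. As $n$ is arbitrary, Lemma~\ref{l:short} shows that the category is not echo-free, and Theorem~\ref{t:main} applies.
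\end{proof}

\paragraph{Abortable events.}
Take the c-maps between the sets $\{1,\dots,n\}$ with $0\le n\le e$, keep the formorphisms, and declare every c-map to be a backmorphism. An active event may then be aborted as well as terminated. For $e\ge1$ condition \eqref{e:lifting} fails, and the outcome depends on the amount of concurrency.

\begin{proposition}
Automata with abortable events satisfy the Kleene theorem over every alphabet for $e=1$, but not for $e\ge2$.
\end{proposition}
\begin{proof}
Let $e=1$. Then $T(\omega)$ is a directed line $v_0\to\dots\to v_m$, formed by the events that terminate in $\omega$, with further outgoing edges attached to its vertices. Let $Z_j$ consist of $v_j$ and the edges that leave it. Every useful cell lies in some $Z_j$, and the index $j$ does not decrease along an accepting run. A simple part of such a run contains at most three cells of each $Z_j$. The times of the cells in $Z_j$ lie in $(\tau(v_{j-1}),\tau(v_j)]$, where $\tau(v_{-1})=-1$. Consider an echo in which $\pi_1$ ends in $Z_j$. Each of its intervals contains either $\tau(v_{j-1})$ or the time of a cell of $\pi_1$ in $Z_j$. So its depth is at most $4$.

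Let $e\ge2$. Consider the path that starts $a_1$, starts $a_2$, aborts $a_1$, starts $a_3$, aborts $a_2$, and so on up to $a_n$. Its canonical run is simple, because its cells involve different sets of events. All its steps come from morphisms that are both for- and backmorphisms, so each of its moves can be undone. The canonical run therefore lies in one strong component. By Lemma~\ref{l:short}, the category is not echo-free. Both claims now follow from Theorem~\ref{t:main}.
\end{proof}

\end{document}
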